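# Parametric Excitation of Standing Waves Between Rotating Cylinders by Localized Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parametric coupling of oppositely traveling spirals between rotating cylinders is studied in the full Navier–Stokes equations. The existing symmetry theory leaves the coupling coefficient undetermined, and for eccentric cylinders it permits a coupling only at order $2m+1$, where $m$ is the azimuthal wave number. It is proved here that, for every $m$, a force oscillating in any prescribed part of the gap can couple the spirals at first order. A two-frequency drive on an arbitrarily narrow strip of either wall can do so at second order. The coefficients are shown to be nonzero without computing the eigenfunctions. Under the usual supercriticality conditions, both drives produce stable phase-locked standing waves below the Hopf threshold.

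## 1. Introduction

Periodic forcing is one of the simplest ways to alter the onset of a hydrodynamic instability [1], and it is especially effective when the instability is oscillatory. Riecke, Crawford and Knobloch [2] and Walgraef [3] found that forcing near twice the Hopf frequency couples oppositely traveling waves and produces phase-locked standing waves. The effect was seen in convection [4], and the theory was extended to oblique waves [5].

Spiral vortices between counter-rotating cylinders are harder to drive, because they carry an azimuthal wave number $m$. Tennakoon, Andereck, Hegseth and Riecke [6] showed that rotational symmetry forbids the coupling. They also showed that a modulation of strength $b$, combined with a perturbation of strength $w$ and azimuthal wave number $n$, permits a coupling $d\,b\,w^{2m/n}$. Two difficulties remained. Symmetry does not determine $d$, so it does not show that the coupling is present. Moreover, eccentric cylinders have $n=1$, which makes the coupling of order $2m+1$. Their experiment with $m=2$ did not produce two spirals of equal amplitude.

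Spirals and their standing superpositions (ribbons) have been studied in detail without temporal forcing [7–10]. Parametric couplings have been calculated for inertial waves in librating containers [11], where the modes are explicit. We know of no corresponding result for spirals, whose eigenfunctions are available only numerically.

In this paper we prove that the coupling can be made nonzero at an order independent of $m$, at any radius ratio. Three arrangements are treated:

- a localized oscillating force, which acts at first order;
- a modulation of the inner cylinder combined with a slowly oscillating force, which acts at second order;
- a drive confined to a narrow strip of one wall, which also acts at second order.

We first reduce the Navier–Stokes equations and establish the basic non-vanishing property. We then treat forcing in the gap and forcing at the wall, and end with the questions that remain open.

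## 2. Theory

A drive couples the spirals through its overlap with a product of one spiral and the adjoint of the other. In the gap this product is unknown. It is analytic in the radius, however, and can be continued beyond the outer cylinder. Far outside, the Couette profile becomes a rigid rotation, and the modes become exponentials whose product can be calculated by hand. If the product is nonzero there, it cannot vanish throughout the gap.

### 2.1 Formulation

The fluid fills $r_i<r<r_o$, and velocity and pressure have period $2\pi/q$ in $z$. Couette flow is $\mathbf U=r\Omega(r)\hat\phi$, with

$$\Omega(r)=\Omega_\infty+\frac{\rm const}{r^2},\qquad \Omega_\infty=\frac{\Omega_or_o^2-\Omega_ir_i^2}{r_o^2-r_i^2}.$$

We assume $\Omega_\infty\ne0$, which always holds for counter-rotation. Let $\mathbb P$ be the Leray projection and put

$$\mathcal N(\mathbf v,\mathbf w)=\mathbf v\times\operatorname{curl}\mathbf w+\mathbf w\times\operatorname{curl}\mathbf v,$$

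$$L=\mathbb P[\nu\Delta+\mathcal N(\mathbf U,\cdot)],\qquad \mathcal R(\tau)=(\tau-L)^{-1}\mathbb P,$$

with no-slip conditions. The operator $L$ is sectorial and has compact resolvent. The bilinear pairing $\langle\mathbf v,\mathbf w\rangle$ is the average of $\mathbf v\cdot\mathbf w$ over $\phi$ and $z$, integrated against $r\,dr$. Reflection in $z$ is denoted by $S$.

Throughout we make the standard hypothesis of a Hopf bifurcation to spirals [7].

**(H)** At $\Omega_i=\Omega_{ic}$ the spectrum of $L$ in the closed right half-plane consists of $\pm i\omega_h$, with $\omega_h>0$, each of algebraic multiplicity two. The eigenfunctions for $i\omega_h$ are $\mathbf u_A\propto e^{iqz+im\phi}$ and $S\mathbf u_A$, where $m\ne0$ may have either sign. This eigenvalue continues to $\lambda(\Omega_i)$, with $\operatorname{Re}\lambda'>0$ at $\Omega_{ic}$.

The opposite spiral is $\mathbf u_B=S\mathbf u_A^*\propto e^{iqz-im\phi}$, with eigenvalue $-i\omega_h$. The adjoint mode $\mathbf y\propto e^{-iqz-im\phi}$ satisfies $L^T\mathbf y=i\omega_h\mathbf y$ and $\langle\mathbf y,\mathbf u_A\rangle=1$.

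A field is *planar* if it is independent of $z$ and has no axial component. A *drive* $D=(\mathbf f,\mathbf h)$ consists of a body force and an added wall velocity. Both are real, smooth and planar, and $\mathbf h$ has no net flux through either cylinder. The linear response $\mathbf V[D;\tau]$ is the planar solenoidal solution of

$$\tau\mathbf V=\nu\Delta\mathbf V+\mathcal N(\mathbf U,\mathbf V)-\nabla p+\mathbf f,\qquad \mathbf V|_{\rm walls}=\mathbf h. \tag{1}$$

It is meromorphic in $\tau$. By (H) all planar modes are damped, so it has no poles in $\operatorname{Re}\tau\ge0$.

With $\omega_e$ near $2\omega_h$, we consider two kinds of forcing, labeled by the order $\ell$ at which they act:

$$\ell=1:\ \ \epsilon D\cos\omega_et,\qquad\quad \ell=2:\ \ \epsilon\,[D_1\cos(1+s)\omega_et+D_2\cos s\omega_et]. \tag{2}$$

Here $s$ is *admissible*, meaning a positive rational other than $\frac12$ and $1$. The forcing has period $T=2\pi Q/\omega_e$, where $Q=1$ for $\ell=1$ and $Q$ is the denominator of $s$ for $\ell=2$.

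### 2.2 Coupling and Standing Waves

After a solenoidal extension of the wall data is subtracted, the problem is semilinear parabolic. Its time-$T$ map is smooth in the parameters and in the initial data, taken in the domain of the $7/8$ power of the Stokes operator [12]. On planar fields the implicit function theorem gives a unique periodic *basic flow* near $\mathbf U$,

$$\mathbf U+\epsilon\sum_k\mathbf V_ke^{ik\omega_et}+\epsilon^2\sum_k\mathbf W_ke^{ik\omega_et}+O(\epsilon^3).$$

At resonance $\mathbf V_k=\frac12\mathbf V[D;2ik\omega_h]$, where $D$ is the drive carrying the harmonic $k$. For $\ell=2$ we shall need

$$\mathbf W_1=\mathcal R(2i\omega_h)\mathcal N(\mathbf V_{1+s},\mathbf V_{-s}),\qquad \mathbf W_0=\tfrac12\mathcal R(0)\sum_k\mathcal N(\mathbf V_k,\mathbf V_{-k}).$$

Consider disturbances proportional to $e^{iqz}$. At resonance, let $L-\partial_t$ act on the harmonics $e^{i(2k+1)\omega_ht}$ with $Qk\in\mathbb Z$. Zero is an isolated semisimple eigenvalue, with eigenfunctions $e^{i\omega_ht}\mathbf u_A$ and $e^{-i\omega_ht}\mathbf u_B$. Degenerate perturbation theory [13] therefore gives a $2\times2$ Floquet matrix. We write the leading contribution of the forcing to its first row as $\epsilon^\ell(\sigma_\ell,\kappa_\ell)$.

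For $\ell=1$ the entries are

$$\sigma_1=0,\qquad \kappa_1(D)=\tfrac12\langle\mathbf y,\mathcal N(\mathbf V[D;2i\omega_h],\mathbf u_B)\rangle. \tag{3}$$

For $\ell=2$ none of the harmonics $\pm s,\pm(1+s)$ equals $0$ or $\pm1$, so the first order vanishes. The only two harmonics adding up to $1$ are $1+s$ and $-s$. Hence

$$\kappa_2=\langle\mathbf y,\mathcal N(\mathbf W_1,\mathbf u_B)\rangle+\sum_{k=1+s,\,-s}\big\langle\mathbf y,\mathcal N\big(\mathbf V_{1-k},\mathcal R(i(2k-1)\omega_h)\mathcal N(\mathbf V_k,\mathbf u_B)\big)\big\rangle, \tag{4}$$

$$\sigma_2=\langle\mathbf y,\mathcal N(\mathbf W_0,\mathbf u_A)\rangle+\sum_{k}\big\langle\mathbf y,\mathcal N\big(\mathbf V_{-k},\mathcal R(i(2k+1)\omega_h)\mathcal N(\mathbf V_k,\mathbf u_A)\big)\big\rangle. \tag{5}$$

Expression (4) is bilinear in $(D_1,D_2)$ and extends meromorphically to all complex $s$, with $\mathbf V_{1+s}$ always the response to $D_1$ and $\mathbf V_{-s}$ the response to $D_2$.

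Fix a complex number $a$. Since $\operatorname{Re}\lambda'>0$, we can choose $\Omega_i$ and $\omega_e$ so that

$$\lambda(\Omega_i)-i\omega_e/2+\epsilon^\ell\sigma_\ell=\epsilon^\ell a. \tag{6}$$

The Floquet matrix then has first row $\epsilon^\ell(a,\kappa_\ell)+O(\epsilon^{\ell+1})$.

To include the nonlinear terms, compose the time-$T$ map for deviations from the basic flow with an axial shift by $Q\pi/q$. At criticality its derivative is the identity on the fields $A\mathbf u_A+B\mathbf u_B+c.c.$, and the rest of its spectrum lies strictly inside the unit circle. The equivariant center manifold theorem for maps [14] gives a locally attracting invariant manifold with coordinates $(A,B)$. It respects the symmetries and has any prescribed finite smoothness, jointly in the parameters.

Axial shifts multiply $A$ and $B$ by a common phase, and $S$ sends $(A,B)$ to $(B^*,A^*)$. At $\epsilon=0$ there are also rotations, which multiply $A$ and $B$ by opposite phases. Thus the reduced map is odd, and its only cubic terms at $\epsilon=0$ are those of the unforced bifurcation, with the usual Landau coefficients $c$ and $g$. After the amplitudes are scaled by $\epsilon^{\ell/2}$, the map is

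$$\begin{aligned}A&\mapsto A+T\epsilon^\ell\big[aA+\kappa_\ell B+c|A|^2A+g|B|^2A+O(\epsilon)\big],\\ B&\mapsto B+T\epsilon^\ell\big[a^*B+\kappa_\ell^*A+c^*|B|^2B+g^*|A|^2B+O(\epsilon)\big].\end{aligned} \tag{7}$$

The errors are uniform in $C^1$ on bounded sets. The leading terms are the equations analyzed in [2,3], and we repeat the short calculation that we need. Subscripts $r$ and $i$ on coefficients denote real and imaginary parts.

At the origin the growth rates are $a_r\pm(|\kappa_\ell|^2-a_i^2)^{1/2}$. Suppose $|a|<|\kappa_\ell|$ and $c+g\neq0$, and put $\hat a=a+(c+g)\rho$. The quadratic equation $|\hat a|^2=|\kappa_\ell|^2$ has exactly one positive root $\rho$, and $d|\hat a|^2/d\rho>0$ there. It gives an equilibrium $A=B^*=A_0$, with

$$|A_0|^2=\rho,\qquad \hat aA_0+\kappa_\ell A_0^*=0. \tag{8}$$

Setting $A=A_0(1+X+Y)$ and $B^*=A_0(1+X-Y)$ and linearizing, we obtain

$$\dot X=\hat a(X-X^*)+(c+g)\rho(X+X^*),\qquad \dot Y=(a+2c\rho)(Y+Y^*).$$

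The $X$ block has trace $2[a_r+2(c_r+g_r)\rho]$ and determinant $2\rho\,d|\hat a|^2/d\rho>0$. The equilibrium therefore persists as a fixed point of (7) in the invariant plane $B=A^*$. The $Y$ block has eigenvalues $0$ and $2(a_r+2c_r\rho)$. The zero belongs to axial shifts and stays exactly neutral. We conclude as follows.

**Result 1.** *Let $\kappa_\ell\ne0$ and $c+g\ne0$. Fix $a$ in (6), and let $\epsilon>0$ be sufficiently small. If $a_r<0$ and $|a|>|\kappa_\ell|$, the basic flow is asymptotically stable. If $|a|<|\kappa_\ell|$, it is unstable, and the Navier–Stokes equations have a $2T$-periodic, reflection-symmetric solution that differs from it by*

$$\epsilon^{\ell/2}\big[A_0e^{i\omega_et/2}\mathbf u_A+A_0^*e^{-i\omega_et/2}\mathbf u_B+c.c.\big]+o(\epsilon^{\ell/2}).$$

*This phase-locked standing wave is asymptotically stable up to axial shifts if $a_r+2c_r\rho<0$ and $a_r+2(c_r+g_r)\rho<0$.*

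Both inequalities hold for $a_r\le0$ when spirals and ribbons are supercritical, that is, when $c_r<0$ and $c_r+g_r<0$. This includes the case $g_r<c_r<0$ considered in [6]. If $|\sigma_\ell|<|\kappa_\ell|$, we may take $a$ real with $-|\kappa_\ell|<a<-|\sigma_\ell|$. By (6), the standing wave then exists below the unforced threshold $\Omega_{ic}$.

### 2.3 The Overlap Does Not Vanish

It remains to show that $\kappa_\ell\neq0$. Define

$$\mathbf F_2=(\operatorname{curl}\mathbf u_B)\times\mathbf y,\qquad \mathbf F_1=\mathbf F_2+\operatorname{curl}(\mathbf y\times\mathbf u_B).$$

These fields are independent of $z$ and proportional to $e^{-2im\phi}$. The axial components of their curls are

$$H_j=\frac1r\partial_r(rF_{j\phi})+\frac{2im}{r}F_{jr}=\hat H_j(r)e^{-2im\phi}. \tag{9}$$

In cylindrical components, the solenoidal fields $\mathbf u=\mathbf u_B$ and $\mathbf y$ obey

$$\begin{aligned}-i(\omega_h+m\Omega)\mathbf u+(-2\Omega u_\phi,\ 2\Omega_\infty u_r,\ 0)&=\nu\Delta\mathbf u-\nabla p,\\ i(\omega_h+m\Omega)\mathbf y+(2\Omega_\infty y_\phi,\ -2\Omega y_r,\ 0)&=\nu\Delta\mathbf y-\nabla\tilde p.\end{aligned} \tag{10}$$

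Eliminate $u_r'$ and $u_r''$ by continuity, and solve the radial equation for $p'$. The first system becomes

$$Z'=(M_0+M_1/r+M_2/r^2)Z,\qquad Z=(u_r,u_\phi,u_z,u_\phi',u_z',p),$$

with constant matrices, and the second has the same form. The radial profiles, and with them $\hat H_1$ and $\hat H_2$, therefore continue analytically to $\operatorname{Re}r>0$.

The eigenvalues of $M_0$ are found by dropping the terms in $1/r$ and $1/r^2$ and inserting $\hat{\mathbf u}e^{\alpha r}$ or $\hat{\mathbf y}e^{\beta r}$. Put

$$\varpi=\omega_h+m\Omega_\infty,\quad K=q^2-\alpha^2,\quad \tilde K=q^2-\beta^2,\quad \mu=\nu K-i\varpi,\quad \tilde\mu=\nu\tilde K+i\varpi.$$

Then (10) gives

$$\begin{aligned}K\mu^2&=-4\Omega_\infty^2q^2,& \hat{\mathbf u}&=(1,\,-2\Omega_\infty/\mu,\ i\alpha/q),\\ \tilde K\tilde\mu^2&=-4\Omega_\infty^2q^2,& \hat{\mathbf y}&=(1,\ 2\Omega_\infty/\tilde\mu,\,-i\beta/q).\end{aligned} \tag{11}$$

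In particular $K$ and $\mu$ are nonzero. A double root of the cubic in $K$ would require $3\nu K=i\varpi$. This would make $K\mu^2$ purely imaginary, contrary to (11). The root $K=q^2$ would require $\mu=\pm2i\Omega_\infty$, whereas $\operatorname{Re}\mu=\nu q^2>0$. Thus there are six distinct nonzero values of $\alpha$, and likewise of $\beta$.

We use the following classical theorem [15, Theorem 12.3]. If $M_0$ has distinct eigenvalues, then every sector of opening less than $\pi$ carries a fundamental system of solutions, each equal to $e^{\alpha r}$ times a power of $r$ times an asymptotic series in $1/r$. The leading coefficients are the eigenvectors of $M_0$, and the series may be differentiated in smaller sectors.

Choose a narrow sector in $\operatorname{Re}r>0$ in which the six numbers $\operatorname{Re}(\alpha r)$ are distinct, and so are the six numbers $\operatorname{Re}(\beta r)$. There each of $\mathbf u_B$ and $\mathbf y$ has one dominant exponential, and its other terms are exponentially smaller. Let $\alpha$ and $\beta$ now denote the dominant exponents. Up to a nonzero factor, the profile of $\mathbf F_j$ has the differentiable expansion $e^{(\alpha+\beta)r}r^\vartheta[\hat{\mathbf F}_j+O(1/r)]$ for some $\vartheta$. With $\mathbf k=(\alpha,0,iq)$, expansion of the vector products gives

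$$\hat{\mathbf F}_1=(\alpha+\beta)\hat{\mathbf y}-(\hat{\mathbf u}\cdot\hat{\mathbf y})\mathbf k,\qquad \hat{\mathbf F}_2=(\alpha+\beta)\hat{\mathbf u}-(\hat{\mathbf u}\cdot\hat{\mathbf y})\mathbf k. \tag{12}$$

If $\alpha+\beta\ne0$, the leading coefficients of $\hat H_1$ and $\hat H_2$ are $(\alpha+\beta)^2\hat y_\phi$ and $(\alpha+\beta)^2\hat u_\phi$. Both are nonzero by (11).

If $\alpha+\beta=0$, then $\tilde K=K$ and $\tilde\mu^2=\mu^2$. Since $\mu+\tilde\mu=2\nu K\ne0$, we have $\tilde\mu=\mu$, and so

$$\hat{\mathbf u}\cdot\hat{\mathbf y}=1-\frac{4\Omega_\infty^2}{\mu^2}-\frac{\alpha^2}{q^2}=\frac{2K}{q^2}.$$

Now $\hat F_{j\phi}=0$, so the first term of (9) is $O(r^{\vartheta-2})$. The second term is asymptotic to $-4im\alpha Kq^{-2}r^{\vartheta-1}$, which is nonzero. The two cases together give the following.

**Result 2.** *The functions $\hat H_1$ and $\hat H_2$ are analytic on $[r_i,r_o]$, and neither vanishes identically.*

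## 3. Forcing Arrangements

We now apply Result 2, first to a force in the gap and then to a drive at the wall.

### 3.1 A Force in the Gap

Let $D=(\mathbf f,0)$. We evaluate (3) by the adjoint method, as Marquet, Sipp and Jacquin [16] did for the shift of a single eigenvalue by a steady force.

Only the $e^{2im\phi}$ components of the force and response contribute. Write this part of the response as $\mathbf V=\operatorname{curl}(\psi\hat z)$. Couette flow has uniform vorticity, so the curl of (1) is

$$\mathcal O\Delta\psi=(\operatorname{curl}\mathbf f)_z,\qquad \mathcal O=\nu\Delta-2i(\omega_h+m\Omega),$$

with $\psi=\partial_r\psi=0$ on the walls. Integration by parts gives

$$\langle\mathbf y,\mathcal N(\mathbf V,\mathbf u_B)\rangle=\langle\mathbf F_1,\mathbf V\rangle=\langle H_1,\psi\rangle.$$

The problem for $\psi$ is uniquely solvable by (H), and hence so is its transpose,

$$\Delta\mathcal O\Psi=H_1,\qquad \Psi\propto e^{-2im\phi},\qquad \Psi=\partial_r\Psi=0\ \text{ on the walls}.$$

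It follows that

$$\kappa_1=\tfrac12\langle\Psi,(\operatorname{curl}\mathbf f)_z\rangle=-\tfrac12\big\langle(2im\Psi/r,\ \partial_r\Psi,\ 0),\ \mathbf f\big\rangle. \tag{13}$$

The radial profile of $\Psi$ solves a nonsingular ordinary differential equation with analytic coefficients and right side. It is therefore analytic on $[r_i,r_o]$, and by Result 2 it is not zero. It vanishes at the walls, so it is not constant either. Both components of the weight in (13) thus vanish on at most finitely many circles.

Next take $\ell=2$, and let $D_1$ modulate the inner cylinder, so that $\mathbf h=r_i\hat\phi$ on that wall. Its steady response is $\mathbf U'=\partial\mathbf U/\partial\Omega_i$. With $\mathbf y_B=S\mathbf y^*$ we have

$$\langle\mathbf y,\mathcal N(\mathbf U',\mathbf u_A)\rangle=\lambda',\qquad \langle\mathbf y_B,\mathcal N(\mathbf U',\mathbf u_B)\rangle=\lambda'^*.$$

Continue (4) toward $s=-1$ and put $\tau=2i(1+s)\omega_h$. On fields proportional to $e^{iqz}$, the two resolvents in the sum are

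$$\mathcal R(-i\omega_h+\tau)=\frac{\mathbf u_B\langle\mathbf y_B,\cdot\rangle}{\tau}+O(1),\qquad \mathcal R(i\omega_h-\tau)=-\frac{\mathbf u_A\langle\mathbf y,\cdot\rangle}{\tau}+O(1).$$

All other factors are regular. In the limit, $\mathbf V_{1+s}\to\frac12\mathbf U'$ and $\langle\mathbf y,\mathcal N(\mathbf V_{-s},\mathbf u_B)\rangle\to\kappa_1(D_2)$. Hence

$$\kappa_2(s)=-\frac{\kappa_1(D_2)\operatorname{Im}\lambda'}{2\omega_h(1+s)}+O(1). \tag{14}$$

A meromorphic function with a pole is not identically zero, so it has finitely many zeros in each bounded set.

### 3.2 Results and Discussion

Equations (13) and (14) prove the next two statements.

**Result 3.** *Take any nonempty open subset of the annular cross section. Among the forces supported in it, those with $\kappa_1=0$ form a proper closed subspace. Every other such force couples the spirals at first order and, if $c+g\neq0$, excites the standing waves of Result 1 below $\Omega_{ic}$.*

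**Result 4.** *Suppose the spiral frequency varies with the speed of the inner cylinder, so that $\operatorname{Im}\lambda'\ne0$. Let $D_1$ modulate that speed, and let $D_2$ be any force with $\kappa_1\ne0$. Then $\kappa_2\ne0$ except at finitely many $s$ in each bounded interval. In particular, $\kappa_2\ne0$ for all sufficiently small $s>0$.*

In Result 3 the threshold falls by $\epsilon|\kappa_1|/\operatorname{Re}\lambda'$, and the band of resonant forcing frequencies at $a_r=0$ has width $4\epsilon|\kappa_1|$, both to leading order. No drive acts at a lower order, because the period map is smooth in $\epsilon$. For comparison, modulation and eccentricity of size $\epsilon$ give a coupling of at most $O(\epsilon^5)$ for the $m=2$ spirals of [6].

Result 4 retains the modulation of the control parameter used in [6]. The steady azimuthal perturbation is replaced by one that may oscillate as slowly as desired.

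### 3.3 A Driven Strip of the Wall

Now let $\mathbf f=0$, and confine $\mathbf h$ to a strip $|\phi|<\phi_0$ of one cylinder, $r=r_w$. Both normal and tangential velocities are allowed.

At first order only one Fourier component of each wall velocity matters, and its coefficient might vanish by accident. At second order there is much more freedom. Two rapid oscillations produce a Stokes drift at their difference frequency, which acts on the spirals through the vortex force of Craik and Leibovich [17]. We concentrate this drift near the strip by using harmonic exponentials, an idea taken from the inverse conductivity problem [18,19].

In the cross section define the holomorphic function

$$\xi=\frac{re^{i\phi}}{r_o}-1\quad(r_w=r_o),\qquad\text{or}\qquad \xi=\frac{r_i}{re^{i\phi}}-1\quad(r_w=r_i).$$

Put $x=r/r_o$ or $x=r_i/r$, respectively. Then $\operatorname{Re}\xi=x\cos\phi-1$ is negative on the closed annulus, except at the point $(r_w,0)$.

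Let $\chi$ be a smooth cutoff that equals $1$ near this point and whose support meets the walls only inside the strip. For a large integer $n$ define real fields by

$$\psi_1+i\psi_2=e^{n\xi},\qquad \mathbf P_j=\operatorname{curl}(\psi_j\hat z),\qquad \mathbf h_j=\operatorname{curl}(\chi\psi_j\hat z)\big|_{\rm walls},$$

and let $D_j=(0,\mathbf h_j)$. These drives have zero net flux. By Result 2, $\hat H_2$ vanishes at $r_w$ to a finite order $N\ge0$. We choose

$$s=n^{4N+20}. \tag{15}$$

Constants below are independent of $n$, and unmarked norms are in $L^2$. We use $\|\mathbf P_j\|_{C^k}\le Cn^{k+1}$. We also use the following consequence of (H) and sectoriality, valid when $\tau/(i\omega_h)$ is an integer other than $\pm1$:

$$|\tau|\,\|\mathcal R(\tau)\mathbf e\|+\|\mathcal R(\tau)\mathbf e\|_{H^2}\le C\|\mathbf e\|. \tag{16}$$

**Replacement by potential flows.** The Cauchy–Riemann equations give $\mathbf P_1=-\nabla\psi_2$ and $\mathbf P_2=\nabla\psi_1$. Also $\Delta\mathbf P_j=0$ and $\mathcal N(\mathbf U,\mathbf P_j)=-2\Omega_\infty\nabla\psi_j$. Thus $\mathbf P_j$ satisfies the differential equation in (1) for every $\tau$. With $\mathbf E_j=\operatorname{curl}((1-\chi)\psi_j\hat z)$, we obtain

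$$\mathbf V[D_j;\tau]=\mathbf P_j-\mathbf E_j+\mathcal R(\tau)\big[\tau\mathbf E_j-\nu\Delta\mathbf E_j-\mathcal N(\mathbf U,\mathbf E_j)\big].$$

The field $\mathbf E_j$ is exponentially small in $H^2$, while the frequencies grow only as a power of $n$. By (16), $2\mathbf V_k-\mathbf P_j$ is exponentially small in $H^2$ for each harmonic $k$ of $D_j$.

The map $\mathcal N$ is bounded from $H^2\times H^2$ to $L^2$, and $\mathcal N(\mathbf P_j,\mathbf P_l)=0$. Hence $\mathbf W_0$ and $\mathbf W_1$ are exponentially small. Up to exponentially small errors, (4) and (5) become

$$4\kappa_2=G_{21}(\tau_s,\mathbf u_B)+G_{12}(-\tau_s,\mathbf u_B),\qquad 4\sigma_2=\sum_{j,\pm}G_{jj}\big(i(1\pm2k_j)\omega_h,\mathbf u_A\big). \tag{17}$$

Here $\tau_s=i(2s+1)\omega_h$, $k_1=s+1$, $k_2=s$, and

$$G_{jl}(\tau,\mathbf u)=\langle\mathbf b_j,\mathcal R(\tau)\mathbf e_l\rangle,\qquad \mathbf b_j=\operatorname{curl}(\mathbf y\times\mathbf P_j),\qquad \mathbf e_l=\mathbf P_l\times\operatorname{curl}\mathbf u.$$

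We have integrated by parts once, using $\mathbf y=0$ on the walls.

**The high-frequency limit.** Let $\theta(r)$ be a cutoff on the scale $\delta$, equal to $0$ within distance $\delta$ of the walls and to $1$ beyond distance $2\delta$. Put $\mathbf b_j^\delta=\operatorname{curl}(\theta\,\mathbf y\times\mathbf P_j)$, which lies in the domain of $L^T$. Since $\mathbf y$ vanishes on the walls,

$$\|\mathbf b_j-\mathbf b_j^\delta\|\le Cn^2\delta^{1/2},\qquad \|L^T\mathbf b_j^\delta\|\le Cn^4\delta^{-3/2}.$$

The resolvent equation gives

$$\tau G_{jl}-\langle\mathbf b_j,\mathbf e_l\rangle=\langle\mathbf b_j-\mathbf b_j^\delta,\ \tau\mathcal R\mathbf e_l-\mathbf e_l\rangle+\langle L^T\mathbf b_j^\delta,\mathcal R\mathbf e_l\rangle.$$

Using (16) and $\|\mathbf e_l\|\le Cn$, and taking $\delta=|\tau|^{-1/2}$, we find

$$\tau G_{jl}=\langle\mathbf b_j,\mathbf e_l\rangle+O(n^5|\tau|^{-1/4}).$$

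By (15), this error is $O(n^{-N})$ at all the frequencies in (17). In $\sigma_2$ the leading terms nearly cancel, because $(1+2k_j)^{-1}+(1-2k_j)^{-1}=O(s^{-2})$ and $\langle\mathbf b_j,\mathbf e_j\rangle=O(n^3)$. Consequently

$$\sigma_2=O(n^{-N}/s),\qquad 4\tau_s\kappa_2=J+O(n^{-N}), \tag{18}$$

where, with $\boldsymbol\zeta=\operatorname{curl}\mathbf u_B$,

$$J=\big\langle\mathbf y,\ \mathbf P_2\times\operatorname{curl}(\mathbf P_1\times\boldsymbol\zeta)-\mathbf P_1\times\operatorname{curl}(\mathbf P_2\times\boldsymbol\zeta)\big\rangle.$$

**Evaluation of the limit.** Any three solenoidal fields satisfy

$$\mathbf X\times\operatorname{curl}(\mathbf Y\times\mathbf Z)+\mathbf Y\times\operatorname{curl}(\mathbf Z\times\mathbf X)+\mathbf Z\times\operatorname{curl}(\mathbf X\times\mathbf Y)=\nabla[\mathbf X\cdot(\mathbf Y\times\mathbf Z)].$$

Apply this to $(\mathbf P_2,\mathbf P_1,\boldsymbol\zeta)$. The gradient pairs to zero with $\mathbf y$, and $\mathbf F_2$ vanishes on the walls. Therefore

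$$J=\langle\operatorname{curl}(\mathbf P_2\times\mathbf P_1),\mathbf F_2\rangle=\langle(\mathbf P_2\times\mathbf P_1)_z,H_2\rangle.$$

The quantity $(\mathbf P_1\times\mathbf P_2)_z$ is the Jacobian of $e^{n\xi}$, which equals $n^2(x/r)^2e^{2n(x\cos\phi-1)}$. The average over $\phi$ produces a modified Bessel function:

$$J=-n^2e^{-2n}\int_{r_i}^{r_o}\hat H_2(r)\,x^2I_{2m}(2nx)\,\frac{dr}{r}.$$

Uniformly across the gap, $I_{2m}(2nx)=e^{2nx}(4\pi nx)^{-1/2}[1+O(1/n)]$. Near $x=1$, $\hat H_2$ is asymptotic to a nonzero multiple of $(1-x)^N$. Laplace's method gives $J\sim C_0n^{1/2-N}$ with $C_0\ne0$. Comparison with (18) shows that, for all large $n$,

$$\kappa_2\ne0,\qquad \sigma_2/\kappa_2=O(n^{-1/2}). \tag{19}$$

### 3.4 Results and Discussion

The high frequency and the special profiles are not needed for the coupling itself. Fix one pair of drives for which (19) holds. Then $\kappa_2(s)$ is meromorphic and not identically zero, so it has finitely many zeros in each bounded interval. At every other admissible $s$, $\kappa_2$ is a nonzero continuous bilinear form in the two wall velocities. Such a form is nonzero on an open dense set.

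**Result 5.** *Take any axial strip of either cylinder, however narrow. For every admissible $s$, apart from finitely many in each bounded interval, $\kappa_2\ne0$ for a $C^\infty$-open and dense set of pairs of wall drives supported in the strip. There are also such a pair and an admissible $s$ with $|\sigma_2|<|\kappa_2|$. If $c+g\neq0$, this drive excites the standing waves of Result 1 below $\Omega_{ic}$.*

For a general pair, $\sigma_2$ shifts the Hopf threshold at the same order as the coupling. Standing waves are then still the first instability inside the resonant band, and they appear below the shifted threshold.

The weak response in [6] was attributed partly to the thinness of the Stokes layer. The drive constructed above is not limited by that layer. Its leading response is a potential flow, whose penetration depth does not depend on the frequency.

## 4. Conclusions

We have shown that the parametric coupling permitted by symmetry in [6] can be realized in the Navier–Stokes equations at every Hopf point satisfying (H) with $\Omega_\infty\ne0$. Its order falls from $2|m|+1$ for eccentric cylinders to one for a localized force, and to two for a narrow wall strip. When spirals and ribbons are supercritical, both drives can produce stable phase-locked standing waves below the unforced onset. These waves are reflection symmetric, so their two spiral components have exactly equal amplitudes.

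Some questions remain open. We have not shown that the coefficient $d$ for rigid eccentric cylinders is nonzero, and Result 4 does not cover the strictly steady case $s=0$. Stability refers to disturbances of the given axial period, so sidebands and end walls are not treated. The magnitudes of the couplings still require numerical work. For a force in the gap, (13) reduces that work to one fourth-order boundary-value problem, once the spiral and its adjoint are known.
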